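# The Generic Suboptimality of Privacy in Sequential Contracting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm screens a customer and chooses what to tell a second seller, who then sets a price. If the customer's two valuations are perfectly positively correlated, the firm should say nothing. We show that this conclusion is a knife edge. With smooth, positively dependent valuations, privacy is optimal only if every type at which the firm's own allocation rises maximizes an explicit index. The condition fails on an open and dense set of joint distributions. Under a strictly monotone hazard rate, it fails as soon as perfect correlation is blurred by a little additive noise. Under linear exposure we characterize exactly when privacy is optimal. For a firm that sells three or more versions, privacy fails generically whatever the sign of the correlation, whatever the customer knows in advance, and even if he can opt out.

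**Keywords:** sequential contracting, privacy, information design, screening, price discrimination.
**JEL:** D82, D83, L12, L86.

## 1. Introduction

An airline that sells upgrades finds out which travelers would pay more for a hotel room. A car dealer finds out who would pay more for insurance. Each could pass this knowledge on, and each has a reason not to. A customer who expects an expensive purchase to raise his next quote must be paid to make it.

Calzolari and Pavan (2006) proved that this reason can be decisive. When one type determines both valuations and moves them in the same direction, the first firm should disclose nothing, even if it can sell its data. Sun (2026) lets the valuations be imperfectly correlated. With two possible downstream values, he finds one open region in which disclosure pays and another in which privacy survives. Neither result says what happens when valuations are continuous and the first predicts the second with error.

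In this paper, we ask when privacy is optimal in that setting. The answer is almost never. The model has a buyer with a continuous type, a first seller with any convex cost of quality, and a second seller who faces a smooth demand. We impose no functional form on the dependence between the two valuations.

Our first result is a no-arbitrage condition. The first seller can charge the types above any cutoff for a better chance of a downstream discount. Doing so makes the discounted segment more attractive to the second seller, who then wants to raise its price. An index, computed from the distribution of valuations alone, measures revenue per unit of this pressure. The first seller can relieve the pressure by lowering the chance of the discount above a second cutoff, provided her own allocation rises there. Privacy is therefore optimal only if every such threshold maximizes the index (Theorem 1).

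Nothing ties the thresholds to the index, since they move with the firm's costs and the index does not. Holding both marginal distributions fixed, disclosure strictly beats privacy on an open and dense set of dependence structures. The classical theorem is also unstable: under a strictly monotone hazard rate, any sufficiently small additive noise overturns it (Theorem 2).

When demand is affine in the buyer's type, we obtain a necessary and sufficient condition (Theorem 3). With linear demand and a costless indivisible good, privacy requires the monopoly price to equal the mean valuation. The uniform distribution happens to pass the test, so examples based on it conceal the phenomenon.

Our last theorem removes the assumptions on dependence, timing and participation. If the firm offers at least three versions, privacy is generically suboptimal even when the buyer already knows both valuations and may refuse to take part without penalty (Theorem 4). The improving scheme keeps the firm's price list, adds a small rebate, and sends one noisy bit about the version bought.

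These results determine the sign of the gain from disclosure. They do not identify the optimal mechanism when privacy fails, and they do not imply that the gain is large.

Section 2 gives an example and Section 3 the model. Section 4 treats smooth demand and Section 5 linear exposure. Section 6 turns to correlated customers and Section 7 to robustness. Section 8 concludes. Proofs are in the Appendix.

### 1.1. Related literature

The closest papers are Calzolari and Pavan (2006) and Sun (2026). We take the timing and the linear-exposure condition from the latter, where the downstream price takes two values. Doval and Skreta (2025) find privacy optimal in a benchmark with two downstream values, the high one having probability equal to the buyer's quantile. Dworczak (2020) shows that with one agent privacy is optimal among cutoff mechanisms, and Dworczak (2021) goes beyond that class when the third party has two actions. In our model the third party's action varies smoothly, and this is what eliminates the privacy region.

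The main idea we borrow comes from persuasion without screening. Rayo and Segal (2010) show that optimally pooled prospects lie on a line. Kolotilin, Corrao and Wolitzky (2025, Theorems 1 and 2) show that on any optimal pool the sender's marginal utility is a linear combination of the receiver's marginal utility and its derivative. A sender who observes a state with three or more values therefore generically discloses something. Our perturbation of the signal is of their kind, and the determinant in Theorem 4 is an integrated analogue of their twist condition.

Their argument does not settle our question, because our sender must elicit the state. Incentive compatibility rules out most perturbations, and Proposition 1 shows that incentive and participation constraints can restore privacy. We show that the perturbations available at the thresholds of the firm's menu generically suffice. Rayo (2013) and Corrao (2023) combine screening with persuasion when higher types benefit more from being thought high. Here they suffer more from it.

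The proof of Theorem 4 uses the demand-profile method of Wilson (1993) and resembles the local bundling argument of McAfee, McMillan and Whinston (1989). Virtual surplus is as in Myerson (1981) and Courty and Li (2000). The tangency condition in Theorem 3 is the concavification test of Kamenica and Gentzkow (2011).

## 2. An Illustrative Example

An airline sells a costless upgrade, and a hotel later quotes a room rate. There are three kinds of traveler.

| Type | Probability | Value of upgrade | $d$ |
|---|---|---|---|
| Low | 1/2 | 0 | 180 |
| Middle | 1/6 | 6 | 240 |
| High | 1/3 | 8 | 300 |

A traveler accepts the rate $p$ with probability $(d-p)^+/300$, so his expected surplus is $(d-p)^2/600$ for $p\le d$. The airline enrolls everyone in a loyalty program. Anyone who declines is taken for a high type and quoted 150.

Under privacy the hotel charges 115, half the mean of $d$. The airline charges the low type's gain from enrolling, $133/24$, and sells the upgrade at 6. Its revenue is $205/24$.

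Now let the airline flag the low and high types together. The hotel charges 114 to flagged travelers and 120 to the rest. The flag is worth 1.26, 2.46 and 3.66 to the three types. Enrollment now costs 5.76 and includes the flag. For a further 3.54 a traveler can exchange the flag for the upgrade, or for a further 7.20 he can have both. Each type is willing to take the option meant for him.

*The cost is compensation for the lost flag.* The upgrade price falls by 2.46 for half the travelers, which costs 1.23.

*The benefit is the resale of the flag.* High types buy it back for 3.66, which brings in 1.22. The enrollment fee also rises by about 0.22.

Revenue rises to $210/24$. The airline withdraws the discount at the point where its own sales begin, and sells it again further up. The rest of the paper shows that a trade of this kind is almost always available.

## 3. Model

A buyer deals with seller $S_1$ and then with seller $S_2$. All three are risk neutral. Seller $S_1$ supplies a quality $x\in[0,1]$ at cost $C(x)$, and the buyer values it at $\theta x$. His private type $\theta\in[0,1]$ has distribution $F$, density $f$ and mean $\mu$. Write $h=(1-F)/f$ and $\psi(\theta)=\theta-h(\theta)$.

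**Assumption 1 (Upstream).** The density $f$ is positive and $C^1$, and $\psi$ is strictly increasing. The cost $C$ is continuous, convex and nondecreasing, with $C(0)=0$ and $C'(0+)<1$.

Seller $S_2$ has one costless indivisible good. The buyer learns his value $v\le\bar v$ for it only when they meet. For $p\in[0,\bar v]$ let

$$D(\theta,p)=\Pr(v\ge p\mid\theta),\qquad Q(\theta,p)=\int_p^{\bar v}D(\theta,u)\,du,\qquad \pi(\theta,p)=pD(\theta,p).$$

These are demand, the buyer's expected surplus, and the profit of $S_2$. Put $\Pi(p)=\mathbb E\,\pi(\theta,p)$.

**Assumption 2 (Downstream).** $D$ is $C^3$ on $[0,1]\times[0,\bar v]$, with $D(\theta,\bar v)=0$. The function $\Pi$ has a unique maximizer $p_0\in(0,\bar v)$, and $K\equiv-\Pi''(p_0)>0$.

Seller $S_1$ publicly commits to a mechanism that assigns to each report $r$ a quality $x(r)$, a payment $t(r)$ and a lottery over messages. Seller $S_2$ sees only the message and posts an optimal price. The mechanism must induce every type to take part and report truthfully; a type who wants nothing receives $x=0$. A buyer who refuses to take part is quoted a price $p^\circ$.

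**Assumption 3 (Dependence and refusal).** $D_\theta\ge0$ and $p^\circ\in(p_0,\bar v]$.

The payoff of $S_1$ is $\mathbb E[t-C(x)]$ plus a share $\alpha\in[0,1]$ of the amount by which the profit of $S_2$ exceeds $\Pi(p_0)$. That amount is never negative, because $S_2$ can ignore the message.

A mechanism is *private* if the price is $p_0$ after every message, as it is when nothing is disclosed. *Privacy is optimal* if no mechanism does strictly better than the best private one. Assumptions 1–3 hold until Section 7.

### 3.1. Discussion of the assumptions

**The upstream good.** A linear $C$ describes an indivisible good, with $x$ the probability of sale. A piecewise linear $C$ describes finitely many versions. A strictly convex $C$ gives the product line of Mussa and Rosen (1978).

**Smooth demand.** This is the substantive departure from earlier work. It excludes both a binary $v$ and a $v$ that is a function of $\theta$. We do not require profit to be concave.

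**Refusal.** The case $p^\circ=\bar v$ is the zero outside option of Sun (2026). Because refusal is off the equilibrium path, a high $p^\circ$ can also come from the belief that only high types refuse. Section 7 sets $p^\circ=p_0$.

## 4. Optimal Disclosure with Smooth Demand

### 4.1. The privacy benchmark

Let $x^*(\theta)$ maximize $\psi(\theta)x-C(x)$, selected to be right-continuous, and left-continuous at 1. It is nondecreasing, zero near $\theta=0$, and positive near $\theta=1$.

Call $b\in(0,1)$ a *threshold* if $x^*$ is nonconstant on every neighborhood of $b$. At least one threshold exists. An indivisible good has exactly one, and a finite product line has one for each version sold.

Write $U(\theta)$ for the buyer's equilibrium payoff and $Y=Q-hQ_\theta$ for his virtual downstream surplus.

**Lemma 1 (Payoffs).** *Every incentive-compatible mechanism satisfies*

$$\mathbb E[t-C(x)]=\mathbb E[\psi x-C(x)]+\mathbb E[Y(\theta,p)]-U(0).\tag{1}$$

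*Conversely, fix qualities and price lotteries, and let $z(\theta,r)=x(r)+\mathbb E[Q_\theta(\theta,p)\mid r]$. Suppose that for all $\theta$, $z(\theta,r)$ is nondecreasing in $r$ and $z(\theta,\theta)\ge Q_\theta(\theta,p^\circ)$. Then some payments induce participation and truthful reporting with $U(0)=Q(0,p^\circ)$. The best private mechanism uses $x^*$ and this value of $U(0)$.*

### 4.2. A no-arbitrage condition

Let $m(\theta)=\pi_p(\theta,p_0)$ be the marginal profit of $S_2$ on type $\theta$, and let $\kappa(\theta)=-\pi_{pp}(\theta,p_0)$. For a cutoff $a$, define

$$G(a)=(1-F(a))D(a,p_0),\qquad M(a)=\int_a^1m\,dF,\qquad N(a)=\int_a^1\kappa\,dF.$$

Note that $M(0)=0$ and $N(0)=K$. Set

$$A(a)=G(a)-\frac{G(0)}{K}N(a),\qquad \Lambda(a)=\frac{A(a)}{M(a)}\quad\text{where }M(a)\ne0.\tag{2}$$

Suppose $S_1$ gives the types above $a$ a better chance of a small discount. She can charge all of them what it is worth to type $a$, which yields $G(a)$ per unit. The average downstream price also moves, and $A(a)$ is her revenue net of that effect. Meanwhile the discounted segment acquires the marginal profit $M(a)$, which pushes its price back up. The index $\Lambda$ is the ratio of revenue to pressure.

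Ordinarily $M>0$ on $(0,1)$. This holds, for example, if the hazard rate of $v$ at $p_0$ is strictly decreasing in $\theta$, for then $m$ changes sign once, from below.

**Theorem 1 (No arbitrage).** *Let $b$ be a threshold with $M(b)\neq0$. If $A(a)>\Lambda(b)M(a)$ for some $a\in(0,1)$, then a mechanism with two messages and the allocation $x^*$ does strictly better than privacy. In particular, if $M>0$ on $(0,1)$, privacy is optimal only if every threshold maximizes $\Lambda$.*

Higher types value a discount more. Its probability can therefore step up anywhere without disturbing incentives. It can also step down slightly at a threshold, where the rise in quality keeps higher types from reporting low.

The mechanism steps up at $a$ and down at $b$, in proportions that leave only a small gap $\delta$ in marginal profit between the two segments. The resulting discount is of order $\delta$ and earns revenue of order $\delta$. All other effects are of order $\delta^2$.

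The index does not depend on $C$ or $\alpha$. Suppose $M>0$ and $\Lambda$ has at most one maximizer. Then the seller of an indivisible good prefers privacy for at most one level of marginal cost, and a seller with two thresholds never does.

### 4.3. Privacy is a knife edge

Fix $F$, $C$ and a marginal distribution of $v$ that satisfies Assumption 2. Let $\mathcal D$ be the set of $C^3$ demands with this marginal such that $D(\theta,0)=1$, $D(\theta,\bar v)=0$ and $D_p<0$. Give it the $C^3$ topology. Let $\mathcal D^+$ be the subset on which $D_\theta>0$ for $0<p<\bar v$. Members of these sets differ only in how $v$ depends on $\theta$.

**Theorem 2 (Generic disclosure).** *For every $\alpha\in[0,1]$:*

*(i) Privacy is strictly suboptimal on an open and dense subset of $\mathcal D^+$.*

*(ii) Suppose $h'<0$ and $v=\theta+\sigma\varepsilon$. Let $\varepsilon$ be independent of $\theta$, with mean zero and a $C^2$ density that is positive on $(-1,1)$ and zero elsewhere. Then privacy is strictly suboptimal for all sufficiently small $\sigma>0$.*

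At $\sigma=0$, part (ii) is the perfectly correlated environment in which Calzolari and Pavan (2006) prove privacy optimal. No genericity qualification is needed there. Their conclusion fails for every such $F$, every cost and every shape of the noise.

## 5. Linear Exposure: An Exact Characterization

Theorem 1 gives a necessary condition. A full characterization is available when demand is affine in the type.

**Condition 1 (Linear exposure).** $D(\theta,p)=D_0(p)+\theta D_1(p)$, with $D_1(p_0)>0$ and $m_1\equiv(pD_1)'(p_0)>0$. For each $y\in[0,1]$, $\pi(y,\cdot)$ has a unique maximizer $P(y)$.

Seller $S_2$ now charges $P(y)$, where $y$ is her posterior mean of $\theta$. Surplus takes the form $Q=Q_0+\theta Q_1$. Define

$$e(a)=\mathbb E[\theta\mid\theta\ge a],\qquad \ell(a)=\frac{a}{e(a)-\mu}.$$

The index $\Lambda$ turns out to be an increasing affine transformation of $\ell$, which depends on $F$ alone.

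**Theorem 3 (Exact characterization).** *Under Condition 1, suppose $x^*(1)=1$. Privacy is optimal if and only if both of the following hold.*

*(i) Every threshold maximizes $\ell$ on $(0,1)$.*

*(ii) With $k=\max\ell$, the function*

$$V(y)=Q_0(P(y))+k(y-\mu)\,Q_1(P(y))+\alpha\,\pi(y,P(y))$$

*lies weakly below its tangent at $\mu$ on $[0,1]$.*

*Condition (i) is necessary even if $x^*(1)<1$.*

Condition (i) rules out small price differences. Condition (ii) rules out rare messages that move the price a long way.

Say that demand is *linear* if Condition 1 holds and $D=d+\rho\theta-p$ on an open interval of prices containing every $P(y)$.

**Corollary 1.** *Under Condition 1:*

*(i) If $e$ is strictly convex or strictly concave, privacy is strictly suboptimal for every cost and every downstream demand.*

*(ii) If demand is linear and $x^*(1)=1$, privacy is optimal if and only if every threshold maximizes $\ell$. When $C\equiv0$, this requires the monopoly price under $F$ to equal $\mu$.*

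*(iii) If demand is linear and $h$ is nonincreasing, then in every mechanism that beats privacy the expected downstream price is non-monotone in $\theta$.*

Part (iii) reconciles our results with the usual ratchet intuition. Revealing who bought, or who bought more, does hurt the firm. What helps is a message that mixes high and low types.

**Example 1.** Let demand be linear and $C\equiv0$. For uniform $F$ we have $\ell\equiv2$, so privacy is optimal. For $f(\theta)=\frac23(1+\theta)$ we have $e(a)=\frac23\left(1+a+\frac4{3+a}\right)-1$. This is strictly convex, so privacy is not optimal.

## 6. Correlated Buyers and the Privacy Externality

Following Sun (2026), let $S_2$ also use the message to price other customers, who never deal with $S_1$. Given the buyer's type $\theta$, customer $i$'s value is independent of the message. Her demand is $d_i+\rho_i\theta-p$ over the range of optimal prices, with $\rho_i\neq0$. Let $W_i$ be the change, relative to privacy, in her surplus plus the profit made on her.

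**Corollary 2 (The externality).** *Under Condition 1, every mechanism that beats privacy has $\operatorname{Var}(y)>0$ and*

$$W_i=-\rho_i^2\operatorname{Var}(y)/8<0\quad\text{for every such customer.}$$

The formula is Pigou's (1920) loss from price discrimination under linear demand. Theorem 3 says when the firm chooses to impose it. With binary values, Sun finds an effect only on customers whom the message carries across a pricing threshold. With linear demand, every exposed customer bears a loss unless $F$ meets the knife-edge condition.

## 7. Robustness

We now drop Assumption 3. Dependence may have any sign or shape. The buyer also has a *consent right*: if he refuses, $S_2$ must quote him $p^\circ=p_0$.

### 7.1. Product lines

Allow the buyer to observe, before he meets $S_1$, a signal $\omega$ whose distribution depends only on $v$. An uninformative $\omega$ gives the timing used so far. The case $\omega=v$ is the static model in which he knows both valuations. Mechanisms may condition on reports of both $\theta$ and $\omega$.

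**Theorem 4 (Product lines).** *Let Assumption 1 hold, let $D\in\mathcal D$, and let $p^\circ=p_0$. Suppose there are thresholds $b_1,b_2,b_3$ with*

$$\det\begin{pmatrix}G(b_1)&M(b_1)&N(b_1)\\G(b_2)&M(b_2)&N(b_2)\\G(b_3)&M(b_3)&N(b_3)\end{pmatrix}\ne0.\tag{3}$$

*Then privacy is strictly suboptimal, for every signal $\omega$ and every $\alpha$. The improvement keeps the private price list, pays a uniform rebate, and sends one of two messages with a probability that depends only on the quality bought.*

*If there are at least three thresholds, (3) holds on an open and dense subset of $\mathcal D$.*

Three thresholds give three instruments. One nearly balances marginal profit across the segments. A second holds the average price of non-buyers nearly fixed, so that consent is cheap to obtain. The third raises revenue. The calculation involves only the average downstream demand of the buyers at each threshold, which is why it does not matter what they know.

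In Sun's binary model, disclosure relies on the buyer's uncertainty about his future value. Theorem 4 shows that this reliance does not carry over to continuous values and product lines.

Under Condition 1, (3) says that the three points $(b_j,e(b_j))$ are not collinear. A firm that separates an interval of types can then prefer privacy only if $e$ is affine on that interval.

### 7.2. Consent with a single product

A firm with one threshold has fewer instruments, and consent can then change the outcome. We return to an uninformative $\omega$.

**Proposition 1 (Consent).** *Let demand be linear, $C\equiv0$, $h$ nonincreasing and $e$ strictly convex. Privacy is optimal if $p^\circ=p_0$, and strictly suboptimal if $p^\circ>p_0$.*

The second density in Example 1 satisfies these hypotheses. There, a consent right makes a single-product firm choose privacy, and so also protects the third parties of Section 6. It does not have this effect on a firm with three versions.

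## 8. Conclusion

With smooth downstream demand, privacy is optimal only when the thresholds of the firm's own menu coincide with the maximizers of an unrelated index. That coincidence is nongeneric. For firms with product lines, neither earlier knowledge on the buyer's part nor a right to opt out restores privacy.

Three questions remain open: the form of the optimal mechanism when privacy fails, the case of a single product with multidimensional information, and the case of a downstream seller with a product line of her own.

## Appendix A. Proofs for Section 4

**Proof of Lemma 1.** Type $\theta$ who reports $r$ gets

$$u(\theta,r)=\theta x(r)-t(r)+\mathbb E[Q(\theta,p)\mid r].$$

Its derivative in $\theta$ is the bounded function $z(\theta,r)$. By the envelope theorem (Milgrom and Segal, 2002), $U(\theta)=U(0)+\int_0^\theta z(s,s)\,ds$. Solving for $t$ and integrating by parts gives (1).

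Conversely, define $t$ from this formula with $U(0)=Q(0,p^\circ)$. Then

$$U(\theta)-u(\theta,r)=\int_r^\theta[z(s,s)-z(s,r)]\,ds\ge0.$$

Comparing slopes gives $U(\theta)\ge Q(\theta,p^\circ)$.

Under privacy the middle term of (1) is fixed, $U(0)\ge Q(0,p^\circ)$, and $x^*$ maximizes the first term. Both sufficient conditions hold for $x^*$, because $Q_\theta(\theta,p)=\int_p^{\bar v}D_\theta\,du$ is nonincreasing in $p$. ∎

We use two identities. Let $J(\theta)=-Y_p(\theta,p_0)=D(\theta,p_0)-h(\theta)D_\theta(\theta,p_0)$. Differentiating $(1-F)Q$ and $(1-F)D$ in $\theta$ shows that

$$\mathbb E\,Y(\theta,p)=Q(0,p)\quad\text{for each fixed }p,\qquad \int_a^1J\,dF=G(a).\tag{4}$$

**Lemma 2 (Price response).** *Let $\xi$ be a bounded measurable function of $\theta$, and put $\delta=-\mathbb E[\xi m]$. For small $|\eta|$, the function $\Psi(p,\eta)=\mathbb E[(1+\eta\xi)\pi(\theta,p)]$ has a unique maximizer $\hat p(\eta)$. It is $C^2$ in $\eta$, with $\hat p(0)=p_0$ and*

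$$\hat p'(0)=-\frac\delta K,\qquad \hat p''(0)=\frac{2\delta\,\mathbb E[\xi\kappa]}{K^2}+\frac{\Pi'''(p_0)\,\delta^2}{K^3}.\tag{5}$$

*There is $c>0$ such that $\Psi(\hat p(\eta),\eta)-\Psi(p,\eta)\ge c\,(p-\hat p(\eta))^2$ for all $p\in[0,\bar v]$ and all small $|\eta|$.*

**Proof.** As $\eta\to0$, $\Psi(\cdot,\eta)\to\Pi$ in $C^2$. So $\Psi_{pp}\le-K/2$ on a fixed neighborhood of $p_0$. Outside that neighborhood, $\Psi$ stays a fixed distance below its maximum. This gives uniqueness and the quadratic bound.

The first-order condition is $\Pi'(\hat p)+\eta\,\mathbb E[\xi\pi_p(\theta,\hat p)]=0$, and the implicit function theorem makes $\hat p$ a $C^2$ function. Differentiating once and twice at $\eta=0$ gives

$$-K\hat p'-\delta=0,\qquad \Pi'''\,(\hat p')^2-K\hat p''-2\,\mathbb E[\xi\kappa]\,\hat p'=0.$$

These equations yield (5). ∎

**Proof of Theorem 1.** The payment for data is nonnegative, so it suffices to raise (1).

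*Step 1 (the signal).* Take a small open interval $I$ around $b$. The measure $dx^*$ gives it mass $w>0$. Let $H$ be the distribution function of $dx^*$ restricted to $I$ and normalized. Then $x^*-wH$ is nondecreasing.

Put $\bar A=\int A\,dH$ and $\bar M=\int M\,dH$. By continuity, for small $I$ we have $\bar M\ne0$ and

$$g\equiv A(a)-\bar A\,M(a)/\bar M>0.$$

For $\delta>0$ define

$$\xi(r)=\mathbf 1\{r\ge a\}-\frac{M(a)+\delta}{\bar M}H(r).$$

By Fubini's theorem and (4),

$$\mathbb E[\xi m]=-\delta,\qquad \mathbb E\Big[\xi\Big(J-\frac{G(0)}K\kappa\Big)\Big]=g-\delta\frac{\bar A}{\bar M}.\tag{6}$$

After report $r$, supply $x^*(r)$ and send the message $\pm$ with probability $\frac12(1\pm\eta\xi(r))$, where $\eta>0$ is small. By Lemma 2, $S_2$ charges $p_\pm=\hat p(\pm\eta)$, and $p_+<p_-<p^\circ$.

*Step 2 (incentives).* Let $\gamma(\theta)=\int_{p_+}^{p_-}D_\theta(\theta,u)\,du$. It is nonnegative and is $O(\eta)$ uniformly in $\theta$. Up to a term that does not depend on $r$,

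$$z(\theta,r)=x^*(r)-\frac{\eta\gamma(\theta)}2\,\frac{M(a)+\delta}{\bar M}H(r)+\frac{\eta\gamma(\theta)}2\mathbf 1\{r\ge a\}.$$

For small $\eta$ the coefficient on $H$ is smaller than $w$ in absolute value. So $z$ is nondecreasing in $r$. Both prices are below $p^\circ$, so $z(\theta,\theta)\ge Q_\theta(\theta,p^\circ)$. Lemma 1 supplies payments with $U(0)=Q(0,p^\circ)$.

*Step 3 (revenue).* By (4),

$$\Omega(\eta)\equiv\mathbb E\big[(1+\eta\xi)Y(\theta,\hat p(\eta))\big]=Q(0,\hat p(\eta))+\eta\,\mathbb E\big[\xi Y(\theta,\hat p(\eta))\big].$$

By (1), the gain over privacy is

$$\tfrac12[\Omega(\eta)+\Omega(-\eta)]-\Omega(0)=\tfrac12\Omega''(0)\eta^2+o(\eta^2).$$

Since $Q_p(0,p_0)=-G(0)$,

$$\Omega''(0)=Q_{pp}(0,p_0)\,\hat p'(0)^2-G(0)\,\hat p''(0)-2\,\mathbb E[\xi J]\,\hat p'(0).$$

Substituting (5) and (6) gives $\frac12\Omega''(0)=g\delta/K+B\delta^2$, where $B$ does not depend on $\delta$. Choose $\delta$ small enough to make this positive, and then choose $\eta$ small. ∎

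**Proof of Theorem 2.** *(i)* Add to $D$ a small multiple of $\zeta(\theta)w(p)$. Here $\zeta$ is smooth with $\mathbb E\zeta=0$, and $w$ is smooth with compact support in $(0,\bar v)$. The marginal of $v$ is unchanged, and the result stays in $\mathcal D$ or $\mathcal D^+$ if $D$ was there.

Since $p_0>0$, the values of $w$, $(pw)'$ and $(pw)''$ at $p_0$ can be chosen freely. Hence each of $D(\cdot,p_0)$, $m$ and $\kappa$ can be perturbed by a small multiple of any smooth mean-zero function, leaving the other two fixed.

Fix a threshold $b$ and let

$$\Delta=M(b)\,[A'(b)M(b)-A(b)M'(b)].$$

If privacy is optimal and $M(b)\ne0$, Theorem 1 shows that $A-\Lambda(b)M$ is maximized at $b$. Thus privacy is optimal only if $\Delta=0$.

The set where $\Delta\neq0$ is open. To see that it is dense, first perturb $m$ so that $M(b)\ne0$. Then add $s\zeta$ to $D(\cdot,p_0)$, with $\zeta(0)=\zeta(b)=0$ and $\zeta'(b)=1$. This moves $A'(b)$ by $s(1-F(b))$ and leaves the other terms of $\Delta$ fixed. So $\Delta\neq0$ for all but one value of $s$.

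*(ii)* Let $Z=-\varepsilon$ have density $g$ and distribution function $\Gamma$, so that $D(\theta,p)=\Gamma((\theta-p)/\sigma)$. Let $\theta_0$ solve $h(\theta_0)=\theta_0$. It is the unique maximizer of $R(p)=p(1-F(p))$, and $R''(\theta_0)<0$.

The profit $\Pi(p)=p\,\mathbb E[1-F(p+\sigma Z)]$ converges to $R$ uniformly, and in $C^2$ near $\theta_0$. So Assumption 2 holds for small $\sigma$. Because $\mathbb EZ=0$ and $f$ is $C^1$, we have $\Pi'=R'+o(\sigma)$ uniformly near $\theta_0$. Therefore $p_0=\theta_0+o(\sigma)$.

For small $\sigma$, $G(0)=D(0,p_0)=0$, so $A=G$. Also $m=D-p_0D_\theta$. By (4) and $M(0)=0$,

$$M(a)=\int_0^a(p_0D_\theta-D)\,dF,\qquad G(a)-M(a)=\int_0^a(h-p_0)D_\theta\,dF.$$

Put $a=p_0+\sigma u$ and substitute $\theta=p_0+\sigma s$. Uniformly in $|u|\le\frac12$,

$$M(a)=\theta_0f(\theta_0)\Gamma(u)+o(1),\qquad G(a)-M(a)=\sigma h'(\theta_0)f(\theta_0)\int_{-1}^us\,g(s)\,ds+o(\sigma).$$

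Hence $M(a)>0$ and

$$\Lambda(p_0+\sigma u)=1+\sigma\lambda(u)+o(\sigma),\qquad \lambda(u)=\frac{h'(\theta_0)}{\theta_0}\,\mathbb E[Z\mid Z\le u].$$

The function $\lambda$ is continuous, positive and strictly decreasing on $[-\frac12,\frac12]$.

Take any threshold $b$. Since $C$ is nondecreasing, $\psi(b)\ge0$, so $b\ge\theta_0$. There are two cases.

- If $b=\theta_0$, then $\Lambda(b)=1+\sigma\lambda(0)+o(\sigma)$.
- If $b>\theta_0$, then for small $\sigma$ we have $D=1$ near $[b,1]\times\{p_0\}$. So $G(b)=M(b)=1-F(b)$ and $\Lambda(b)=1$.

In both cases $\Lambda(p_0-\sigma/2)>\Lambda(b)$ for small $\sigma$, and Theorem 1 applies. ∎

## Appendix B. Proofs for Sections 5–6

**Proof of Theorem 3.** Let

$$R(a)=\int_a^1\psi\,dF=a(1-F(a)),\qquad L(a)=\int_a^1(\theta-\mu)\,dF.$$

Then $L>0$ and $\ell=R/L$ on $(0,1)$.

*Step 1 (necessity of (i)).* Write $\kappa=K+\kappa_1(\theta-\mu)$. With $D_0$ and $D_1$ evaluated at $p_0$,

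$$G=D_0(1-F)+D_1R,\qquad M=m_1L,\qquad N=K(1-F)+\kappa_1L.\tag{7}$$

So $\Lambda=(D_1\ell-D_0\kappa_1/K)/m_1$, and Theorem 1 gives (i).

*Step 2 (a payoff identity).* Assume (i) from now on, and let $\tilde\psi(\theta)=k(\theta-\mu)$. Then $kL-R\ge0$, with equality at every threshold. Differentiating there gives $\tilde\psi(b)=\psi(b)$.

We claim that $x^*(\theta)$ maximizes $\tilde\psi(\theta)x-C(x)$. This is immediate at a threshold. Elsewhere $x^*$ is constant on a maximal interval $(b_1,b_2)$. By continuity and linearity, its value is optimal for every weight in $[\psi(b_1),\psi(b_2)]$.

- If both endpoints are thresholds, $\tilde\psi(\theta)$ lies in that range.
- If $b_1=0$, the value is 0, which is optimal for every weight below $\psi(b_2)$.
- If $b_2=1$, the value is 1, which is optimal for every weight above $\psi(b_1)$.

This proves the claim.

In any mechanism, the buyer's payoff from report $r$ is affine in $\theta$ with slope $z(r)=x(r)+\mathbb E[Q_1(p)\mid r]$. Incentive compatibility makes $z$ nondecreasing. Formula (1) becomes

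$$\mathbb E[t-C(x)]=\mathbb E[\psi z-C(x)+Q_0(p)]-U(0).\tag{8}$$

Since $R(0)=L(0)=0$, we have $\mathbb E[\psi z]=\int R\,dz$ and $\mathbb E[\tilde\psi z]=k\int L\,dz$. Since $\tilde\psi$ is affine, $\mathbb E[\tilde\psi(\theta)Q_1(P(y))]=\mathbb E[\tilde\psi(y)Q_1(P(y))]$. The payoff of $S_1$ therefore equals

$$\mathbb E[\tilde\psi x-C(x)]-\int(kL-R)\,dz-U(0)+\mathbb E\,V(y)-\alpha\Pi(p_0).\tag{9}$$

The best private mechanism maximizes each of the first three terms, and it has $y=\mu$. Under (ii), $\mathbb EV(y)\le V(\mu)$ for every mechanism. So (i) and (ii) are sufficient.

*Step 3 (necessity of (ii)).* The function $P$ is continuous, and is differentiable at $\mu$ with $P'(\mu)=m_1/K$. Suppose (ii) fails. Then some $y_1\in(0,1)$ satisfies

$$V(y_1)>V(\mu)+V'(\mu)(y_1-\mu).$$

Choose a bounded $g\ge0$ with $\mathbb Eg=1$ and $\mathbb E[\theta g]=y_1$. Let $s(y)=Q_1(P(y))$, and note that $s'(\mu)<0$. For large $n$ and small $\epsilon>0$, put

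$$y_\pm=\mu\pm n\epsilon,\qquad q_\pm=\tfrac12\Big(1-\epsilon\mp\frac{y_1-\mu}n\Big),\qquad w=\epsilon\,\frac{s(y_1)-s(y_-)}{s(y_+)-s(y_-)}.$$

Use the allocation $x^*$ and three messages. After report $r$, their probabilities are $\epsilon g(r)$, $\phi(r)$ and $1-\epsilon g(r)-\phi(r)$, where

$$\phi=q_++\gamma\,(x^*-\mathbb Ex^*)-w\,(g-1),\qquad \gamma=\frac{q_+n\epsilon+w(y_1-\mu)}{\operatorname{Cov}(x^*,\theta)}.$$

As $\epsilon\to0$, $w$ and $\gamma$ converge to limits of order $1/n$. So these are probabilities when $n$ is large and $\epsilon$ is then taken small. By construction the messages have masses $\epsilon,q_+,q_-$ and posterior means $y_1,y_+,y_-$.

The choice of $w$ cancels $g$ from $\mathbb E[Q_1(p)\mid r]$, which leaves

$$z=\text{constant}+\big[1+\gamma\,(s(y_+)-s(y_-))\big]x^*.$$

For small $\epsilon$, $z$ is nondecreasing and increases only at thresholds. Also $z\ge s(\mu)-O(\epsilon)>Q_1(p^\circ)$. Lemma 1 applies, and the first three terms of (9) are as under privacy. The gain is

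$$\epsilon V(y_1)+q_+V(y_+)+q_-V(y_-)-V(\mu)=\epsilon\,[V(y_1)-V(\mu)-V'(\mu)(y_1-\mu)]+o(\epsilon),$$

which is positive for small $\epsilon$. ∎

**Proof of Corollary 1.** *(i)* The ratio $1/\ell(a)=(e(a)-e(0))/a$ is strictly monotone, so $\ell$ has no maximizer in $(0,1)$.

*(ii)* Here $P(y)=(d+\rho y)/2$, $Q_0''=1$, $Q_1'=-\rho$ and $\pi(y,P(y))=P(y)^2$. So $V$ is quadratic with leading coefficient

$$\rho^2(1+2\alpha-4k)/8.\tag{10}$$

Since $k\ge\ell(1-)=1/(1-\mu)>1$, $V$ is concave. If $C\equiv0$, the threshold $b$ is the monopoly price. Then $0=\psi(b)=k(b-\mu)$ forces $b=\mu$.

*(iii)* By (8), the gain over privacy is at most

$$\rho^2\Big[\frac{1+2\alpha}8\operatorname{Var}(y)-\frac12\operatorname{Cov}(\psi,y)\Big],\qquad\text{where }\operatorname{Cov}(\psi,y)=\operatorname{Var}(y)-\operatorname{Cov}(h,y).$$

If $\mathbb E[y\mid\theta]$ is nondecreasing, then $\operatorname{Cov}(h,y)\le0$ and the bound is nonpositive. If it is nonincreasing, then $\operatorname{Var}(y)=\operatorname{Cov}(\theta,y)\le0$ and the mechanism is private. ∎

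**Proof of Corollary 2.** If $\operatorname{Var}(y)=0$, the mechanism is private. Customer $i$'s price is $p_i=(d_i+\rho_iy)/2$, whose mean is her price under privacy. Given $\theta$, her surplus plus the profit on her has derivative $-p$ in the price. Hence $W_i=-\frac12\operatorname{Var}(p_i)$. ∎

## Appendix C. Proofs for Section 7

**Proof of Theorem 4.** Under privacy, the buyer's downstream surplus does not depend on what he does upstream. So $S_1$ faces the standard screening problem, in which $\omega$ is irrelevant. Its solution sells $x^*(r)$ at the price $t^*(r)=\int_{[0,r]}a\,dx^*(a)$.

The envelope theorem gives $\psi(r)x^*(r)-C(x^*(r))=\int_0^rx^*\,d\psi$, and hence $C(x^*(r))=\int_{[0,r]}\psi\,dx^*$. The margin on option $r$ is therefore $\int_{[0,r]}h\,dx^*$.

*Step 1 (the mechanism).* Take nonnegative Lipschitz functions supported near $b_1,b_2,b_3$, each integrating to one against $dx^*$. By (3) and continuity, for every $\delta>0$ some linear combination $n$ of them satisfies

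$$\int Gn\,dx^*=1,\qquad\int Mn\,dx^*=-\delta,\qquad\int Nn\,dx^*=0.$$

Let $\xi(r)=\int_{[0,r]}n\,dx^*$. Then $\mathbb E[\xi m]=-\delta$ and $\mathbb E[\xi\kappa]=0$.

Option $r$ gives quality $x^*(r)$, costs $t^*(r)-\tau$, and sends the message $\pm$ with probability $\frac12(1\pm\eta\xi(r))$. The rebate is

$$\tau=\Big(1+\frac{|\Pi'''(p_0)|}{2K^3}\Big)\delta^2\eta^2.$$

In the estimates below, $\delta$ is fixed and $\eta\to0$.

*Step 2 (the buyer's choice).* Suppose the buyer expects the price distributions $\nu_\pm$ after the two messages. Put

$$w(v)=\int(v-p)^+\,d(\nu_+-\nu_-),\qquad\beta(\theta,\omega)=\mathbb E[w(v)\mid\theta,\omega].$$

Write $\|w\|$ for the supremum norm, which is at most $\bar v$.

Since $D\in\mathcal D$, the conditional density $j(\theta\mid v)$ is bounded, bounded away from zero, and Lipschitz in $\theta$, uniformly in $v$. The density of $\theta$ given $\omega$ is $q(\theta,\omega)=\mathbb E[j(\theta\mid v)\mid\omega]$, where the expectation is over $v$. It has the same three properties. Moreover $\beta=\mathbb E[w(v)j(\theta\mid v)\mid\omega]/q$. So $\beta$ is Lipschitz in $\theta$ with constant $O(\|w\|)$, uniformly in $\omega$.

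Up to a term that does not depend on $r$, option $r$ gives the buyer

$$\int_{[0,r]}\Big[\theta-a+\frac\eta2\,n(a)\beta(\theta,\omega)\Big]\,dx^*(a).$$

For small $\eta$ the bracket is strictly decreasing in $a$ and strictly increasing in $\theta$. The buyer therefore takes exactly the increments $a$ for which it is nonnegative. Let $\chi_a$ be the indicator of that event. Ties have probability zero for each $a$. The chosen option $r$ has $\xi(r)=\int\chi_an\,dx^*$ and margin $\int\chi_ah\,dx^*$.

*Step 3 (equilibrium prices).* After the message $\pm$, seller $S_2$ maximizes

$$\Phi_\pm(p)=p\,\mathbb E\big[(1\pm\eta\xi(r))\mathbf 1\{v\ge p\}\big].$$

Weak convergence of $\nu_\pm$ implies uniform convergence of $\beta$, and hence almost sure convergence of each $\chi_a$. So $\Phi_\pm$ is jointly continuous in $(p,\nu_+,\nu_-)$. The mixed best replies of $S_2$ thus form an upper hemicontinuous correspondence, with nonempty compact convex values, on the compact convex set of pairs $(\nu_+,\nu_-)$. By Glicksberg (1952) it has a fixed point. Take any one.

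The indicator $\chi_a$ differs from $\mathbf 1\{\theta\ge a\}$ only when $|\theta-a|=O(\eta\|w\|)$. Hence, uniformly in $v$,

$$\mathbb E\big[\,|\xi(r)-\xi(\theta)|\;\big|\;v\big]=O(\eta\|w\|).$$

Since $v$ has a bounded density, $\Phi_\pm-\Psi(\cdot,\pm\eta)$ is Lipschitz with constant $O(\eta^2\|w\|)$. The quadratic bound in Lemma 2 then places every optimal price within $O(\eta^2\|w\|)$ of $\hat p(\pm\eta)$.

It follows first that all prices are within $O(\eta)$ of $p_0$, so $\|w\|=O(\eta)$. Applying the estimate again, they are within $O(\eta^3)$ of $\hat p(\pm\eta)$.

*Step 4 (consent).* Option 0 sends each message with probability $\frac12$. By (5) and $\mathbb E[\xi\kappa]=0$, its mean downstream price is

$$p_0+\frac{\Pi'''(p_0)}{2K^3}\delta^2\eta^2+o(\eta^2)\le p_0+\tau.$$

The function $(v-p)^+$ is convex, nonincreasing and 1-Lipschitz in $p$. So for every $v$, option 0 with its rebate is at least as good as refusal.

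*Step 5 (revenue).* Given $\omega$, the buyer takes increment $a$ when $\theta$ exceeds $a-\frac\eta2n(a)\beta(a,\omega)+O(\eta^4)$. Integrating against $q$ and then over $\omega$ gives

$$\mathbb E\chi_a=1-F(a)+\frac\eta2\,n(a)f(a)\,\mathbb E[w(v)\mid\theta=a]+O(\eta^4).$$

By Step 3 and (5),

$$\mathbb E[w(v)\mid\theta=a]=\int Q(a,p)\,d(\nu_+-\nu_-)=\frac{2\eta\delta}K\,D(a,p_0)+O(\eta^2).$$

Both estimates are uniform in $a$. Multiply the first by $h(a)$ and integrate against $dx^*$. Since $hfD=G$, the gain over privacy is at least

$$\frac{\delta\eta^2}K\int Gn\,dx^*-\tau+O(\eta^3)=\eta^2\Big[\frac\delta K-\Big(1+\frac{|\Pi'''(p_0)|}{2K^3}\Big)\delta^2\Big]+O(\eta^3).$$

This is positive when $\delta$ is small and $\eta$ is then taken small.

*Step 6 (genericity).* The determinant is continuous in $D$. A smooth mean-zero $\zeta$ can have arbitrary values at $b_1,b_2,b_3$, or arbitrary integrals $\int_{b_j}^1\zeta\,dF$. The perturbations in the proof of Theorem 2(i) therefore move the nine entries of the matrix independently. An arbitrarily small one makes it nonsingular. ∎

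Under Condition 1, (7) shows that the determinant equals $D_1m_1K\prod_j(1-F(b_j))$ times the determinant with rows $(b_j,e(b_j),1)$. This is the collinearity statement in Section 7.1.

**Proof of Proposition 1.** The case $p^\circ>p_0$ is Corollary 1(i), so let $p^\circ=p_0$. Let $b=h(b)$ be the monopoly price. Privacy earns $b(1-F(b))$. Now define

$$k=\frac b{e(b)-b},\qquad\tilde\psi(\theta)=k(\theta-b).$$

Since $e(b)-b=\mathbb E[h\mid\theta\ge b]\le h(b)=b$, we have $k\ge1$. Next we show that

$$\mathbb E[\tilde\psi\mid\theta\le a]\le a\le\mathbb E[\tilde\psi\mid\theta\ge a]\quad\text{for all }a\in(0,1).\tag{11}$$

We have $e'(b)=(e(b)-b)/h(b)=1/k$. Convexity of $e$ then gives $k(e(a)-b)\ge a$, which is the right inequality. The left side of (11) is nonpositive for $a\le b$. For $a>b$ it is at most $k(\mu-b)\le k(e(b)-b)=b$.

In any mechanism, $u(\theta)=U(\theta)-Q(\theta,p_0)$ is convex and Lipschitz, and it is nonnegative by consent. Almost everywhere,

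$$u'=x+\mathbb E[Q_1(p)\mid\theta]-Q_1(p_0),\qquad t=\theta u'-u+\mathbb E[Q_0(p)\mid\theta]-Q_0(p_0).$$

Such a $u$ is a nonnegative mixture of the constant 1 and the functions $(\theta-a)^+$ and $(a-\theta)^+$. By (11), each of these satisfies the linear inequality $\mathbb E[\theta u'-u]\le\mathbb E[\tilde\psi u']$. Hence so does $u$.

The payoff of $S_1$ is therefore at most $\mathbb E[\tilde\psi x]+\mathbb E\,\tilde V(y)$, where

$$\tilde V(y)=\tilde\psi(y)\big[Q_1(P(y))-Q_1(p_0)\big]+Q_0(P(y))-Q_0(p_0)+\alpha\big[P(y)^2-p_0^2\big].$$

The first term is at most $\mathbb E[\tilde\psi^+]=b(1-F(b))$. The function $\tilde V$ is quadratic with the negative leading coefficient (10), and $\tilde V(\mu)=0$. So the second term is nonpositive. ∎
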